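\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Sc}{{\mathbb S}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Locally free resolutions of quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

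\begin{abstract}
We construct an explicit locally free resolution of every quiver variety of
equioriented type A in characteristic zero. Its length equals the codimension,
its terms are products of Schur functors indexed by words in three letters, and
its differential is given by a closed formula. It specializes to the complexes
of Koszul, Eagon--Northcott and Lascoux. The same construction resolves all
closures of conjugacy classes of nilpotent matrices. For Schubert varieties in
type A flag manifolds the terms are indexed by the states of a lattice model,
and we show that a resolution with these terms exists over the integers.
\end{abstract}

\maketitle

\section{Introduction}

Let $E_0 \to E_1 \to \dots \to E_n$ be maps of vector bundles on a Noetherian
scheme $X$. Given integers $r = \{r_{ij}\}$, the {\em quiver variety}
\[
 \Omega_r = \{ z \in X \mid \rank(E_i(z) \to E_j(z)) \leq r_{ij}
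 \text{ for all } i<j \}
\]
is the subscheme cut out by the minors of order $r_{ij}+1$ of the composed
maps. We put $r_{ii} = \rank E_i$, and we always assume that the $r_{ij}$ are
the ranks of some sequence of linear maps. Then the numbers
\[
 p_{ij} = r_{i,j-1} - r_{ij}, \qquad q_{ij} = r_{i+1,j} - r_{ij}
\]
are non-negative and satisfy
\begin{equation}\label{eqn:occur}
 p_{i-1,j} \leq p_{ij}, \qquad q_{i,j+1} \leq q_{ij} .
\end{equation}
Let $R_{ij}$ be a rectangle with $q_{ij}$ rows and $p_{ij}$ columns. The total
area $d(r) = \sum p_{ij}q_{ij}$ of these rectangles is the codimension of
$\Omega_r$ for generic maps.

Buch and Fulton \cite{BF} computed the cohomology class of $\Omega_r$, and Buch
\cite{Buch} computed the class of $\O_{\Omega_r}$ in the Grothendieck ring. The
signs which they predicted for their coefficients were established in
\cite{KMS, Buch2, Miller}. In the introduction to \cite{Buch}, the $K$-theory
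formula is presented as a substitute for the result one would really like to
have, namely an explicit locally free resolution of $\O_{\Omega_r}$ which
extends the Koszul and Eagon--Northcott complexes.

For a single map in characteristic zero, such a resolution is due to Lascoux
\cite{Lascoux}. His method, in the form developed by Kempf and Weyman
\cite{Wbook}, expresses syzygies as cohomology groups of homogeneous bundles.
It has been applied to sequences of three bundles \cite{Lorincz}, to orbit
closures with a one-step desingularization \cite{Sutar, LW}, and to special
families of Schubert varieties \cite{KLSS}. In general the bundles are not
completely reducible and their cohomology is unknown. The Schubert complexes of
Sam \cite{Sam} exist for all permutations, but they resolve certain rank one
modules on the degeneracy loci, which in general differ from the structure
sheaves. As far as we know, no explicit resolution has been given for arbitrary
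rank conditions.

Our main result (Theorem~\ref{thm:main}) supplies one. For any scheme $X$ over
$\Q$ we construct a complex
\begin{equation}\label{eqn:complex}
 0 \to \cL_{d(r)} \to \dots \to \cL_2 \to \cL_1 \to \cL_0 = \O_X
\end{equation}
which resolves $\O_{\Omega_r}$ whenever $\Omega_r$ has depth $d(r)$ in $X$, for
instance when $X$ is Cohen--Macaulay and $\Omega_r$ has the expected
codimension. No shorter resolution is possible. The terms have the form
\begin{equation}\label{eqn:terms}
 \cL_k = \bigoplus_{\omega} N(\omega) \otimes \bigotimes_{i=1}^n
 \Sc_{\alpha_{i-1,i}} E_{i-1} \otimes \Sc_{\beta_{i-1,i}} E_i^\vee .
\end{equation}
Here $\omega$ attaches to each pair $i<j$ a word in the letters $0,1,2$. From
this word one reads off a partition inside $R_{ij}$ and two further partitions
$\alpha_{ij}$ and $\beta_{ij}$. The sum is over the $\omega$ for which the
partitions inside the rectangles have $k$ boxes altogether, and the dimension
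of the vector space $N(\omega)$ is a product of Littlewood--Richardson
coefficients. The differential is the finite sum
\begin{equation}\label{eqn:diff}
 d = \pi\delta + \pi\delta h\delta + \pi\delta h\delta h\delta + \cdots ,
\end{equation}
where $\delta$ is a Koszul differential, $\pi$ is a projection, and $h$ is a
second order differential operator divided by an explicit integer.

For $n=1$ this is Lascoux's resolution. The Schubert degeneracy loci of type A
are quiver varieties, so they are resolved as well. In their case only exterior
powers occur, and we prove that a resolution with the same terms exists over
$\Z$ (Theorem~\ref{thm:schubert}). In particular every Schubert variety in a
flag manifold of type A, over any field, has a resolution of optimal length by
explicit sums of products of exterior powers of tautological bundles. The
construction also works for a cycle of maps, where it resolves the closure of
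every nilpotent conjugacy class (Theorem~\ref{thm:cyclic}).

Two limitations should be stated. Like the Taylor resolution of a monomial
ideal, the complex (\ref{eqn:complex}) need not be minimal. We show how to
extract the minimal resolution from it by finite linear algebra, but we do not
give a combinatorial rule for the Betti numbers. Also, (\ref{eqn:diff}) has
denominators, and over $\Z$ the differential is obtained by a lifting argument
rather than a formula. Some restriction on the characteristic is unavoidable in
(\ref{eqn:terms}), since Hashimoto \cite{Hashimoto} has shown that
determinantal ideals can have more syzygies in characteristic $3$ than
Lascoux's complex provides.

The idea of the proof is to factor each composition $E_i \to E_j$ through an
auxiliary space of dimension $r_{ij}$, as Kraft and Procesi \cite{KP} did for
the powers of a nilpotent matrix. We split the Koszul differential of the
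resulting equations in two parts. For the first part, the Koszul complex is a
tensor product with one factor for each rectangle, and each factor has a
Laplacian which can be diagonalized in the manner of Kostant \cite{Kostant}.
The second part is then treated as a perturbation. The homology of a single
factor is known from \cite{EH, SSW}. It is infinite dimensional and in general
extends beyond degree $p_{ij}q_{ij}$. The key point is that the inequalities
(\ref{eqn:occur}) confine the invariants to a finite range of weights in which
this does not happen. For nilpotent matrices, a weight bound of this kind was
used by Weyman \cite{W89}, \cite[Ch.~8]{Wbook} in an inductive estimate of the
terms of the minimal resolution, and in that case our list of terms can be
regarded as an explicit form of his estimate.

Section~\ref{sec:koszul} introduces the Koszul complex attached to one
rectangle and recalls two lemmas from homological algebra. In
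Section~\ref{sec:words} we describe its homology in terms of words. The
resolution is constructed in Section~\ref{sec:formula}, and
Sections~\ref{sec:schubert} and~\ref{sec:nilpotent} apply it to Schubert
varieties and nilpotent matrices. The computations behind these results occupy
the last two sections. Section~\ref{sec:casimir} finds the eigenvalues of the
Laplacian, and Section~\ref{sec:images} computes direct images from
Grassmannians, first over $\Q$ and then over $\Z$.

\section{Koszul complexes}\label{sec:koszul}

Vector spaces are over $\Q$ unless otherwise stated. If $\dim V = v$ and
$\nu \in \Z^v$ is weakly decreasing, then $\Sc_\nu V$ denotes the irreducible
representation of $\GL(V)$ with highest weight $\nu$, and $\Sc_\nu V^\vee$
denotes its dual. Thus $\Sc_{(1^k)}V = \Wedge^k V$. The conjugate of a
partition $\alpha$ is written $\alpha'$.

Let $E$, $V$, $F$ have dimensions $e$, $v$, $f$, where $v \leq \min(e,f)$, and
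put $p = e-v$ and $q = f-v$. Define
\[
 C(E,V,F) = \Sym(E \otimes V^\vee) \otimes \Sym(V \otimes F^\vee) \otimes
 \Wedge(E \otimes F^\vee) .
\]
This algebra is generated by the entries $x_{ks}$ and $y_{tk}$ of generic maps
$x : E \to V$ and $y : V \to F$, and by anticommuting variables $\eta_{ts}$.
The homological degree is the degree in $\eta$. Let $\iota_{ts}$ be the left
derivative with respect to $\eta_{ts}$, and set
\begin{equation}\label{eqn:partial}
 \Delta_{ts} = \sum_k \frac{\partial^2}{\partial y_{tk}\,\partial x_{ks}},
 \qquad
 \partial = \sum_{t,s} (yx)_{ts}\,\iota_{ts}, \qquad
 \partial^* = \sum_{t,s} \eta_{ts}\,\Delta_{ts} .
\end{equation}
Thus $\partial$ is the Koszul differential of the equations $yx=0$. The
operators $\partial$ and $\partial^*$ have square zero and commute with
$\GL(E) \times \GL(V) \times \GL(F)$. They are adjoint for the inner product in
which the monomials are orthogonal, and the squared length of a monomial is the
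product of the factorials of its exponents. With
$\Box = \partial\partial^* + \partial^*\partial$ we therefore have
\begin{equation}\label{eqn:hodge}
 C(E,V,F) = \cH \oplus \im\partial \oplus \im\partial^*, \qquad
 \cH = \ker \Box ,
\end{equation}
and the space $\cH$ of {\em harmonic} elements is isomorphic to the homology of
$\partial$.

Each irreducible summand of $C(E,V,F)$ has the form
$\Sc_\alpha E \otimes \Sc_\beta F^\vee \otimes \Sc_\nu V^\vee$ with $\alpha$
and $\beta$ partitions. For a finite sequence of integers $\mu$ we put
$\kappa(\mu) = \sum_k \mu_k(\mu_k + v + 1 - 2k)$. The following formula is
proved in Section~\ref{sec:casimir}.

\begin{thm}\label{thm:casimir}
On any summand $\Sc_\alpha E \otimes \Sc_\beta F^\vee \otimes \Sc_\nu V^\vee$,
the operator $\Box$ is multiplication by
$\frac12\big(\kappa(\alpha) + \kappa(\beta) - \kappa(\nu)\big)$.
\end{thm}

We next state the homological perturbation lemma in the form we need. See
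\cite{CD} for its use together with Kostant's Laplacian.

\begin{lemma}\label{lemma:perturb}
Let $K = W \oplus B \oplus B'$ be a direct sum of graded modules over a ring,
and let $\pi$ be the projection onto $W$. Let $\partial$ be a map of degree
$-1$ which kills $W \oplus B$ and takes $B'$ isomorphically onto $B$. Let $h$
be zero on $W \oplus B'$ and inverse to $\partial$ on $B$. Suppose that
$D = \delta - \partial$ is a differential of degree $-1$ on $K$ and that
$h\delta$ is locally nilpotent. Put $\sigma = \sum_{m \geq 0} (h\delta)^m$.
Then $d = \pi\delta\sigma$ is a differential on $W$, and
$\sigma : (W,d) \to (K,D)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The map $h\partial$ is the projection onto $B'$. Hence $hD$ restricts to the
automorphism $h\delta - 1$ of $B'$. Let $K' = \ker h \cap \ker hD$, which is a
subcomplex of $(K,D)$. Since $h$ has image $B'$, we get
$K = \ker h \oplus DB'$ and $\ker h = K' \oplus B'$. The complex
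$B' \oplus DB'$ is exact, so the inclusion of $K'$ is a quasi-isomorphism.

An element $z$ of $\ker h = W \oplus B'$ belongs to $K'$ if and only if
$h\delta z = z - \pi z$, that is, $z = \sigma\pi z$. Thus $\sigma : W \to K'$
is bijective with inverse $\pi$. It transports $D$ to
$\pi D\sigma = \pi\delta\sigma$.
\end{proof}

We shall also use the following case of the acyclicity lemma of Peskine and
Szpiro \cite[Lemme 1.8]{PS}.

\begin{lemma}\label{lemma:acyclic}
Let $\cL_\bullet$ be a complex of vector bundles on a Noetherian scheme $X$,
concentrated in homological degrees $0,\dots,c$. If $\cL_\bullet$ is exact
outside a closed set at whose points the local rings of $X$ have depth at least
$c$, then $H_k(\cL_\bullet) = 0$ for $k>0$.
\end{lemma}

\section{Words in three letters}\label{sec:words}

A {\em word of type} $(p,v,q)$ is a sequence with $p$ letters $0$, $v$ letters
$1$, and $q$ letters $2$.

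\begin{defn}
To a word $\omega$ of type $(p,v,q)$ we attach four weakly decreasing
sequences.
\begin{enumerate}
\item For each $0$ or $1$, from left to right, count the $2$'s to its right.
These numbers form $\alpha(\omega)$.
\item For each $1$ or $2$, from right to left, count the $0$'s to its left.
These numbers form $\beta(\omega)$.
\item For each $2$, from right to left, count the $0$'s to its left. These
numbers form $\lambda(\omega)$.
\item For each $1$, from left to right, take the number of $2$'s to its right
minus the number of $0$'s to its left. These numbers form $\nu(\omega)$.
\end{enumerate}
\end{defn}

For example, $\omega = 012012$ gives $\alpha = \beta = (2,2,1,1)$,
$\lambda = (2,1)$, and $\nu = (1,-1)$. In general we have
\begin{equation}\label{eqn:width}
 \alpha_1(\omega) \leq q, \qquad \beta_1(\omega) \leq p,
\end{equation}
and $\lambda(\omega)$ fits in a rectangle with $q$ rows and $p$ columns.

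Call a weakly decreasing $\nu \in \Z^v$ {\em admissible} if
$-p \leq \nu_m \leq q$ for all $m$. The $m$th letter $1$ of $\omega$ stands in
position $q + m - \nu_m(\omega)$. So $\nu(\omega)$ records the positions of the
$1$'s, and $\lambda(\omega)$ records the order of the remaining letters. It
follows that $\omega \mapsto (\nu(\omega), \lambda(\omega))$ is a bijection
from the words to the pairs consisting of an admissible weight and a partition
in the rectangle. If $\lambda(\omega)$ is empty, then every $2$ precedes every
$0$, and
\begin{equation}\label{eqn:empty}
 \alpha(\omega) = \nu^+, \qquad \beta(\omega) = \nu^- ,
\end{equation}
where the partitions $\nu^+$ and $\nu^-$ consist of the positive entries of
$\nu(\omega)$ and of the absolute values of its negative entries.

\begin{thm}\label{thm:words}
If $\nu$ is admissible, then the harmonic elements of $C(E,V,F)$ of homological
degree $k$ satisfy
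\[
 (\cH_k \otimes \Sc_\nu V)^{\GL(V)} \cong
 \bigoplus_{\nu(\omega) = \nu,\ |\lambda(\omega)| = k}
 \Sc_{\alpha(\omega)} E \otimes \Sc_{\beta(\omega)} F^\vee .
\]
\end{thm}

This is a reformulation, for admissible weights, of the computation in
\cite{EH} and \cite[\S 5]{SSW}. We give a direct proof in
Section~\ref{sec:images}. A word is determined by $\alpha(\omega)$ and
$\nu(\omega)$, and $\Box$ is a scalar on each isotypic component. Hence
$C(E,V,F)$ contains exactly one copy of
\[
 \cH_\omega = \Sc_{\alpha(\omega)} E \otimes \Sc_{\beta(\omega)} F^\vee
 \otimes \Sc_{\nu(\omega)} V^\vee .
\]
This copy is harmonic and has homological degree $|\lambda(\omega)|$.

\section{A resolution for quiver varieties}\label{sec:formula}

We begin with the generic case. Let $E_i$ be a vector space of dimension
$r_{ii}$, and let $S = \Sym(\bigoplus_j E_{j-1} \otimes E_j^\vee)$ be the
polynomial ring in the entries of generic maps $\varphi_j : E_{j-1} \to E_j$.
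The minors which define $\Omega_r$ generate an ideal $I_r \subset S$. It has
height $d(r)$, over $\Q$ as well as over any other field \cite{BF, LM}.
The word ``equivariant'' will refer to the group $\prod \GL(E_i)$. An
equivariant complex of free $S$-modules defines a complex of vector bundles for
any sequence of bundles of these ranks on a scheme over $\Q$. Locally one
substitutes the matrices of the given maps for the $\varphi_j$.

Put $V_{ii} = E_i$. For $i<j$ let $V_{ij} = \Q^{r_{ij}}$, and introduce generic
maps $x_{ij} : V_{i,j-1} \to V_{ij}$ and $y_{ij} : V_{ij} \to V_{i+1,j}$. From
now on the subscripts of $x$, $y$, and $\eta$ label matrices rather than
entries. For $n=2$ the maps form the diagram
\[
\begin{matrix}
E_0 & & \xrightarrow{\ \varphi_1\ } & & E_1 & &
 \xrightarrow{\ \varphi_2\ } & & E_2 \\
 & \searrow & & \nearrow & & \searrow & & \nearrow \\
 & & V_{01} & & & & V_{12} \\
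 & & & \searrow & & \nearrow \\
 & & & & V_{02}
\end{matrix}
\]
The diagram commutes when $y_{ij}x_{ij} = \psi_{ij}$ for all $i<j$, where
\[
 \psi_{j-1,j} = \varphi_j, \qquad
 \psi_{ij} = x_{i+1,j}\,y_{i,j-1} \quad\text{for } j-i \geq 2 .
\]
Now set
\[
 C_{ij} = C(V_{i,j-1}, V_{ij}, V_{i+1,j}), \qquad
 \bC = \bigotimes_{i<j} C_{ij}, \qquad G = \prod_{i<j} \GL(V_{ij}) .
\]
The algebra $\bC$ is freely generated by the commuting entries of the $x_{ij}$
and $y_{ij}$ and the anticommuting entries of matrices $\eta_{ij}$. Let
$\partial$ and $\partial^*$ be the sums of the operators (\ref{eqn:partial})
over all factors. Then $\Box = \partial\partial^* + \partial^*\partial$ is the
sum of the Laplacians of the factors, so its eigenvalues are given by
Theorem~\ref{thm:casimir}. Its kernel is $\bigotimes \cH_{ij}$, where
$\cH_{ij} \subset C_{ij}$ is the harmonic subspace. Let $\pi$ be the orthogonal
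projection onto $\ker\Box$. Define $h$ to be zero on $\ker\Box$, and
$h = c^{-1}\partial^*$ on the eigenspace of $\Box$ with eigenvalue $c \neq 0$.

We extend these operators $S$-linearly to $S \otimes \bC$. Finally, let
$\delta$ be the odd derivation of $S \otimes \bC$ which kills the commuting
variables and sends each entry of $\eta_{ij}$ to the corresponding entry of
$\psi_{ij}$.

\begin{defn}\label{defn:L}
Let $W = (\bigotimes \cH_{ij})^G$, graded by homological degree. We define
$\cL(r) = S \otimes W$, with the map $d = \sum_{m \geq 0}\pi\delta(h\delta)^m$.
\end{defn}

To see that the sum is finite, give the entries of $x_{ij}$ and $y_{ij}$ the
{\em height} $j-i$, the entries of $\eta_{ij}$ the height $2(j-i)$, and the
elements of $S$ the height zero. Then $h$ and $\pi$ preserve height, while
$\delta$ lowers it by $2$. In particular $h\delta$ is locally nilpotent, and
only one term of the sum contributes between two given heights.

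Consider an array $\omega = (\omega_{ij})_{i<j}$, where $\omega_{ij}$ is a word
of type $(p_{ij}, r_{ij}, q_{ij})$. Write $\alpha_{ij} = \alpha(\omega_{ij})$,
and similarly for $\beta$, $\lambda$, and $\nu$. The partitions
$\alpha_{i,n+1}$ and $\beta_{-1,j}$ are understood to be empty. Put
$|\omega| = \sum |\lambda_{ij}|$ and
\begin{equation}\label{eqn:N}
 N(\omega) = \bigotimes_{i<j} \Hom_{\GL(V_{ij})}\big( \Sc_{\nu_{ij}} V_{ij},\
 \Sc_{\alpha_{i,j+1}} V_{ij} \otimes \Sc_{\beta_{i-1,j}} V_{ij}^\vee \big) .
\end{equation}
The dimension of $\Hom_{\GL(V)}(\Sc_\nu V, \Sc_\alpha V \otimes \Sc_\beta
V^\vee)$ is the Littlewood--Richardson coefficient
$c^{\alpha + (p^v)}_{\beta,\,\nu + (p^v)}$, for any $p$ such that $\nu + (p^v)$
is a partition.

\begin{thm}\label{thm:main}
The complex $\cL(r)$ is an equivariant free resolution of $S/I_r$ of length
$d(r)$. Its terms are $\cL_k(r) = S \otimes W_k$, where
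\begin{equation}\label{eqn:W}
 W_k \cong \bigoplus_{|\omega| = k} N(\omega) \otimes \bigotimes_{i=1}^n
 \Sc_{\alpha_{i-1,i}} E_{i-1} \otimes \Sc_{\beta_{i-1,i}} E_i^\vee .
\end{equation}
For a sequence of bundles on a Noetherian scheme $X$ over $\Q$, the associated
complex is exact outside $\Omega_r$ and has $H_0 = \O_{\Omega_r}$. It is a
resolution of $\O_{\Omega_r}$ if the local rings of $X$ have depth at least
$d(r)$ at all points of $\Omega_r$.
\end{thm}

The proof rests on two lemmas.

\begin{lemma}\label{lemma:window}
The formula (\ref{eqn:W}) holds. In particular $W$ has finite dimension, and
$W_k = 0$ for $k > d(r)$.
\end{lemma}

\begin{proof}
Decompose each $\cH_{ij}$ into irreducible summands, and choose one summand
\[
 \Sc_{\alpha_{ij}} V_{i,j-1} \otimes \Sc_{\beta_{ij}} V_{i+1,j}^\vee \otimes
 \Sc_{\nu_{ij}} V_{ij}^\vee \subset \cH_{ij}
\]
for each $i<j$. We do not yet assume that these come from words. In their
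tensor product, $\GL(V_{ij})$ acts only on the factors
$\Sc_{\nu_{ij}} V_{ij}^\vee$, $\Sc_{\alpha_{i,j+1}} V_{ij}$, and
$\Sc_{\beta_{i-1,j}} V_{ij}^\vee$. The $G$-invariants are therefore given by
the space (\ref{eqn:N}), tensored with the Schur functors of the $E_i$ shown in
(\ref{eqn:W}). Suppose that they are non-zero. By Theorem~\ref{thm:words}, it
suffices to show that each $\nu_{ij}$ is admissible for the type
$(p_{ij}, r_{ij}, q_{ij})$.

We use descending induction on $j-i$. The summands chosen at $(i,j+1)$ and
$(i-1,j)$, when these positions exist, come from words by induction. By
(\ref{eqn:width}) and (\ref{eqn:occur}), the parts of $\alpha_{i,j+1}$ are at
most $q_{i,j+1} \leq q_{ij}$, and the parts of $\beta_{i-1,j}$ are at most
$p_{i-1,j} \leq p_{ij}$. Hence every weight of
$\Sc_{\alpha_{i,j+1}} V_{ij} \otimes \Sc_{\beta_{i-1,j}} V_{ij}^\vee$ has its
entries between $-p_{ij}$ and $q_{ij}$. Since $\nu_{ij}$ is one of these
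weights, it is admissible. The last assertion holds because
$\lambda_{ij} \subset R_{ij}$.
\end{proof}

\begin{lemma}\label{lemma:low}
We have $W_0 = \Q$ and
\[
 W_1 \cong \bigoplus_{R_{ij} \neq \emptyset}
 \Wedge^{r_{ij}+1} E_i \otimes \Wedge^{r_{ij}+1} E_j^\vee .
\]
Every equivariant map from the $(i,j)$ summand to $S$ is a multiple of the map
given by the minors of $\varphi_j \cdots \varphi_{i+1}$.
\end{lemma}

\begin{proof}
Let $N(\omega) \neq 0$. If $\lambda_{ij}$ is empty and one of
$\alpha_{i,j+1}$ and $\beta_{i-1,j}$ is empty, then (\ref{eqn:N}) and
(\ref{eqn:empty}) show that $\alpha_{ij} = \alpha_{i,j+1}$ and
$\beta_{ij} = \beta_{i-1,j}$, and that the corresponding factor of $N(\omega)$
has dimension one. So if $|\omega| = 0$, all the partitions are empty.

If $|\omega| = 1$, let $(i,j)$ be the position with $|\lambda_{ij}| = 1$. The
partitions at the positions $(k,l)$ with $k<i$ or $l>j$ are empty, so
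$\nu_{ij} = 0$. With $(p,v,q) = (p_{ij},r_{ij},q_{ij})$, the word $\omega_{ij}$
must be $2^{q-1}\,0\,1^v\,2\,0^{p-1}$, which gives
$\alpha_{ij} = \beta_{ij} = (1^{v+1})$. These two columns are passed on
unchanged to $E_i$ and $E_j$. This determines $W_1$.

By the Cauchy formula, $S$ is the sum of the representations
$\bigotimes_k \Sc_{\mu^k} E_{k-1} \otimes \Sc_{\mu^k} E_k^\vee$ over all
sequences of partitions $\mu^1,\dots,\mu^n$. Looking at $E_0, E_1, \dots$ in
turn, we see that such a term contains
$\Wedge^{v+1} E_i \otimes \Wedge^{v+1} E_j^\vee$ only if $\mu^k = (1^{v+1})$
for $i < k \leq j$ and all other $\mu^k$ are empty. In that case it contains it
once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With the differential $D = \delta - \partial$, the algebra $S \otimes \bC$ is
the Koszul complex on the entries of the matrices $\psi_{ij} - y_{ij}x_{ij}$.
Let $T$ be its homology in degree zero, and let $J$ be the kernel of
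$S \to T$. Over $T$ the diagram of maps commutes, so
$\varphi_j \cdots \varphi_{i+1}$ factors through $V_{ij}$. Therefore
$I_r \subset J$.

Apply Lemma~\ref{lemma:perturb} to $K = (S \otimes \bC)^G$, with the
decomposition obtained from
$\bC = \ker\Box \oplus \im\partial \oplus \im\partial^*$. It shows that $d^2=0$
and that $\sigma : \cL(r) \to K$ is a quasi-isomorphism. Since taking
invariants is exact, the homology of $K$ is contained in that of
$S \otimes \bC$. The latter is a $T$-module, so the homology of $\cL(r)$ is
annihilated by $I_r$. By Lemma~\ref{lemma:window} the complex has length at
most $d(r)$, which is the height of $I_r$. It is acyclic by
Lemma~\ref{lemma:acyclic}.

We have $\cL_0(r) = S$ and $\sigma(1) = 1$, so $H_0(\cL(r)) = S/J$.
Lemma~\ref{lemma:low} shows that $J = d(\cL_1(r)) \subset I_r$. Hence
$J = I_r$. The length cannot be smaller than the height of $I_r$.

Outside $V(I_r)$ the complex $\cL(r)$ is locally split exact. This property and
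the description of $H_0$ are preserved by base change, so the statements about
$X$ follow from Lemma~\ref{lemma:acyclic}.
\end{proof}

Without any hypothesis on depth, the complex on $X$ is the derived pullback of
the generic quiver variety. Its homology sheaves are thus the $\Tor$ sheaves
whose alternating sum is the localized class of \cite[\S 4]{Buch}. We also note
that the theorem reproves, in characteristic zero, the result of Lakshmibai and
Magyar \cite{LM} that $S/I_r$ is Cohen--Macaulay.

\begin{example}
If $n=1$ then $\nu_{01} = 0$, so $\cL(r)$ has one summand for each partition
$\lambda \subset R_{01}$, in degree $|\lambda|$. These summands are pairwise
non-isomorphic representations, so the resolution is minimal. It is therefore
Lascoux's resolution. For $r_{01} = 0$ we have $h=0$, and $d = \delta$ is the
Koszul differential.

Suppose that $\varphi$ is a $2 \times 2$ matrix and $r_{01} = 1$. Writing
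$z = yx$, the space $W_1$ is spanned by
$u = \eta_{11}z_{22} + \eta_{22}z_{11} - \eta_{12}z_{21} - \eta_{21}z_{12}$,
where for the moment the subscripts denote entries. We have
$h(z_{ts}) = \eta_{ts}$, and so $du = \pi\delta h\delta u = 2\det\varphi$.
\end{example}

\begin{example}\label{exm:nonminimal}
Let $E_0$, $E_1$, $E_2$ have rank $2$, and take $r_{01} = r_{12} = 1$ and
$r_{02} = 0$. All three rectangles are single boxes. If $\omega_{02} = 20$,
then $\omega_{01}, \omega_{12} \in \{210, 012\}$. If $\omega_{02} = 02$, then
$\omega_{01} \in \{120, 102\}$ and $\omega_{12} \in \{201, 021\}$. With
$\Lambda_i = \Wedge^2 E_i$ we obtain
\begin{align*}
 W_1 &= (\Lambda_0 \otimes \Lambda_1^\vee) \oplus
   (\Lambda_1 \otimes \Lambda_2^\vee) \oplus (E_0 \otimes E_2^\vee), \\
 W_2 &= (\Lambda_0 \otimes \Lambda_2^\vee) \oplus
   (\Lambda_0 \otimes E_1^\vee \otimes E_2^\vee) \oplus
   (E_0 \otimes E_1 \otimes \Lambda_2^\vee), \\
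 W_3 &= \Lambda_0 \otimes E_1^\vee \otimes E_1 \otimes \Lambda_2^\vee .
\end{align*}
The ranks of the terms are $1,6,9,4$. The ideal $I_r$ is generated by the
maximal minors of a generic $2 \times 4$ matrix, so the minimal resolution has
ranks $1,6,8,3$. One copy of $\Lambda_0 \otimes \Lambda_2^\vee$ cancels.
\end{example}

Such cancellations can be carried out canonically, by the method which Eagon,
Miller and Ordog \cite{EMO} used for monomial ideals. Let $d_0 : W \to W$ be
the constant part of $d$, and let $d_0^*$ be its adjoint for the inner product
of $\bC$. Let $\pi_0$ be the orthogonal projection onto
$W' = \ker d_0 \cap \ker d_0^*$, and let $h_0$ be the Moore--Penrose inverse of
$-d_0$.

\begin{cor}\label{cor:minimal}
The minimal free resolution of $S/I_r$ is $S \otimes W'$, with the differential
$\sum_{m \geq 0} \pi_0 (d-d_0) \big(h_0 (d-d_0)\big)^m$. In particular
$\Tor^S_k(S/I_r, \Q) \cong W'_k$.
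\end{cor}

\begin{proof}
Give degree one to the entries of all $\varphi_j$, $x_{ij}$, and $\eta_{ij}$,
and degree zero to those of $y_{ij}$. Then $d$ is homogeneous. The maps $d_0$
and $h_0$ preserve the degree of the factor $W$, and $d - d_0$ lowers it. So
Lemma~\ref{lemma:perturb} applies with $\partial = -d_0$ and
$\delta = d - d_0$. The resulting differential has no constant terms.
\end{proof}

\section{Applications to Schubert varieties}\label{sec:schubert}

We call the rank conditions {\em thin} if all $p_{ij}$ and $q_{ij}$ are at most
one. By (\ref{eqn:width}), all the partitions $\alpha_{ij}$ and $\beta_{ij}$
are then single columns, and (\ref{eqn:W}) can be evaluated by a local rule.

\begin{lemma}\label{lemma:thin}
Let $p,q \leq 1$ and $0 \leq a,b \leq v$. Assume that $a=0$ if $q=0$, and that
$b=0$ if $p=0$. The representation $\Wedge^a V \otimes \Wedge^b V^\vee$ is
multiplicity free. The words $\omega$ for which it contains
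$\Sc_{\nu(\omega)}V$ correspond bijectively to the pairs of integers
$a',b' \geq 0$ with $a'-a = b'-b$ which satisfy one of the conditions
\begin{enumerate}
\item[(i)] $a' \leq \min(a, v-b)$;
\item[(ii)] $p=q=1$, $a' > \max(a,v-b)$, and $a',b' \leq v+1$.
\end{enumerate}
Here $\alpha(\omega) = (1^{a'})$ and $\beta(\omega) = (1^{b'})$, and
$|\lambda(\omega)|$ is $0$ in case {\rm (i)} and $1$ in case {\rm (ii)}.
\end{lemma}

\begin{proof}
By Pieri's rule, the highest weights are $\nu = (1^k, 0^{v-k-l}, (-1)^l)$,
where $k,l \geq 0$, $k-l = a-b$, and $k \leq \min(a,v-b)$. Each occurs once and
is admissible. By (\ref{eqn:empty}), the word with this $\nu$ and with
$\lambda = \emptyset$ has $(a',b') = (k,l)$. There is another word only if
$p=q=1$. It is $1^k\,0\,1^{v-k-l}\,2\,1^l$, and it has
$(a',b') = (v+1-l, v+1-k)$. The conditions on $k$ and $l$ translate into (i)
and (ii).
\end{proof}

For thin rank conditions, (\ref{eqn:W}) is thus a direct sum of tensor products
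of exterior powers of the $E_i$ and $E_i^\vee$, and it makes sense over $\Z$.
Let $S_\Z$ be the polynomial ring over $\Z$ in the entries of the $\varphi_j$.
The next result is proved in Section~\ref{sec:images}.

\begin{thm}\label{thm:integral}
If $r$ is thin, then $S_\Z/I_r$ has an equivariant free resolution with the
terms (\ref{eqn:W}).
\end{thm}

Now let $F_1 \subset \dots \subset F_n \to F'_n \twoheadrightarrow \dots
\twoheadrightarrow F'_1$ be bundles on $X$, with ranks given by the subscripts,
and let $w$ be a permutation of $\{1,\dots,n+1\}$. Put
$r_w(s,t) = \#\{ i \leq s \mid w(i) \leq t \}$. Fulton's degeneracy locus
$\Omega_w$ is defined by the conditions $\rank(F_t \to F'_s) \leq r_w(s,t)$
\cite{Fulton}. It is a quiver variety for the displayed sequence
\cite[\S 2.3]{BF}.

Draw an $n \times n$ grid, with the cell $(s,t)$ in row $s$ and column $t$, and
let
\[
 D_w = \{ (s,t) \mid w(s+1) \leq t \text{ and } w^{-1}(t+1) \leq s \} .
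\]
These cells correspond to the inversions of $w$, so $|D_w| = \ell(w)$.

\begin{defn}
A {\em state} for $w$ is a labeling of the edges of the grid by non-negative
integers, with zeros on the top and left boundaries, subject to the following
rule. Let a cell $(s,t)$ have the labels $a$, $b$, $a'$, $b'$ on its top, left,
bottom, and right edges, and put $v = r_w(s,t)$. Then $a'-a = b'-b$, and either
\begin{enumerate}
\item[(i)] $a' \leq \min(a,v-b)$; or
\item[(ii)] $(s,t) \in D_w$, $a' > \max(a,v-b)$, and $a',b' \leq v+1$.
\end{enumerate}
In the second case the cell is {\em marked}. We write $a_t$ for the label at
the bottom of column $t$, and $b_s$ for the label at the right end of row $s$.
\end{defn}

\begin{thm}\label{thm:schubert}
On any Noetherian scheme $X$ there is a complex of length at most $\ell(w)$
with the terms
\[
 \cL_k(w) = \bigoplus \ \bigotimes_{t=1}^n \Wedge^{a_t} F_t \otimes
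 \bigotimes_{s=1}^n \Wedge^{b_s} (F'_s)^\vee ,
\]
summed over the states with $k$ marked cells, which resolves $\O_{\Omega_w}$
whenever $\Omega_w$ has depth at least $\ell(w)$ in $X$. If $X$ is defined over
$\Q$, the differential may be taken to be (\ref{eqn:diff}).
\end{thm}

\begin{proof}
The position $(i,j)$ of the map $F_t \to F'_s$ has
$p_{ij} = r_w(s+1,t) - r_w(s,t)$ and $q_{ij} = r_w(s,t+1) - r_w(s,t)$. These
numbers are at most one, and both equal one exactly when $(s,t) \in D_w$. The
positions of the maps $F_t \to F_{t'}$ have $(p,q) = (0,1)$, and those of the
maps $F'_{s'} \to F'_s$ have $(p,q) = (1,0)$. So the rank conditions are thin,
and $d(r) = \ell(w)$.

In (\ref{eqn:N}), the cell $(s,t)$ receives the column $\alpha$ from the cell
above it and the column $\beta$ from the cell to its left. By
Lemma~\ref{lemma:thin}, the allowed transitions are those in the definition of
a state. The positions outside the grid pass the labels $a_t$ and $b_s$ on to
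$F_t$ and $F'_s$ unchanged. The result now follows from
Theorems~\ref{thm:main} and~\ref{thm:integral}, by base change and
Lemma~\ref{lemma:acyclic}.
\end{proof}

This applies to all Schubert varieties in flag manifolds of type A and to all
matrix Schubert varieties. The latter include the generic determinantal
varieties, which therefore have resolutions over $\Z$ of optimal length with
explicit terms. These are equivariant for the groups of triangular matrices.

The $K$-polynomial of a matrix Schubert variety is the double Grothendieck
polynomial \cite{KM}. Taking characters, we obtain in the notation of
\cite{Buch} the formula
\[
 \mathfrak G_w(x;y) = \sum_{\text{states}} (-1)^{\#\text{marked}}
 \prod_t e_{a_t}(1-y_1,\dots,1-y_t) \prod_s e_{b_s}(1-x_1,\dots,1-x_s),
\]
where $e_k$ is an elementary symmetric polynomial.

\begin{example}
For $w = 231$ we have $D_w = \{(2,1),(2,2)\}$, and there is one state for each
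subset of $D_w$. Writing $F' = F'_2$, the resolution is
\[
 F_1 \otimes F_2 \otimes \Wedge^2 F'^\vee \to
 (F_1 \otimes F'^\vee) \oplus (\Wedge^2 F_2 \otimes \Wedge^2 F'^\vee)
 \to \O_X .
\]
Its class is that of the Koszul complex of $F_1 \to F'$, as it should be.
\end{example}

\section{Applications to nilpotent matrices}\label{sec:nilpotent}

Fix $m \geq 1$. Let $E_i$ be vector spaces indexed by $\Z/m\Z$, let $S$ be the
coordinate ring of the space of maps $\varphi_j : E_{j-1} \to E_j$, and let $O$
be the orbit under $\prod \GL(E_i)$ of a nilpotent cycle of maps. For integers
$i \leq j$, let $r_{ij}$ be the rank of $\varphi_j \cdots \varphi_{i+1}$ on
$O$. These numbers satisfy (\ref{eqn:occur}) and vanish for large $j-i$. By a
theorem of Kempken \cite{Kempken}, the closure $\overline O$ is the set where
all the ranks are at most $r_{ij}$.

We identify the positions $(i,j)$ and $(i+m,j+m)$, so that sums and products
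over $i<j$ are taken modulo this shift. Then $C_{ij} = \Q$ for all but finitely
many positions, and the definitions of $d(r)$, $\cL(r)$, and $N(\omega)$ apply
unchanged.

\begin{thm}\label{thm:cyclic}
The complex $\cL(r)$ is an equivariant free resolution, of length $d(r)$, of
the coordinate ring of the reduced variety $\overline O$. Its terms are given
by (\ref{eqn:W}), with the tensor product taken over $i \in \Z/m\Z$.
\end{thm}

\begin{proof}
The proofs of Lemma~\ref{lemma:window} and of the equality $W_0 = \Q$ remain
valid. Define $T$ and $J$ as in the proof of Theorem~\ref{thm:main}. As there,
the homology of $\cL(r)$ is annihilated by $J$, we have $H_0(\cL(r)) = S/J$,
and $J$ contains the minors which express the rank conditions. Every point of
$O$ lifts to $Z = \Spec T$, by identifying $V_{ij}$ with the image of
$E_i \to E_j$. So $V(J) = \overline O$ as sets.

Let $U \subset \Spec S$ be the open set where all the ranks are at least
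$r_{ij}$. Then $U \cap \overline O = O$. At a point of $Z$ over $U$, the
composition $E_i \to V_{ij} \to E_j$ has rank $\dim V_{ij}$. Hence all $x_{ij}$
are surjective, all $y_{ij}$ are injective, and the fibers of $Z$ over $O$ are
free $G$-orbits.

At such a point the equations $\psi_{ij} = y_{ij}x_{ij}$ have independent
differentials. Indeed, if $j-i \geq 2$, then $y_{i,j-1}$ is injective, so any
first order change of $\psi_{ij}$ can be produced by varying $x_{i+1,j}$. The
only other equation affected is the one at $(i+1,j)$. If $j-i=1$, we vary
$\varphi_j$, which affects no other equation. The claim follows by descending
induction on $j-i$. Thus $Z$ is smooth over the ground field at all points
lying over $U$. Counting variables and equations and subtracting $\dim G$, we
find that $O$ has codimension
\[
 \sum_{i<j} \big( r_{i,j-1}r_{i+1,j} - r_{i,j-1}r_{ij} - r_{ij}r_{i+1,j}
 + r_{ij}^2 \big) = d(r) .
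\]
By Lemma~\ref{lemma:acyclic}, $\cL(r)$ resolves $S/J$. This ring is therefore
Cohen--Macaulay. It is a subring of $T$, so it is reduced over $U$. Having no
embedded primes, it is reduced.
\end{proof}

For $m=1$, the orbit $O$ is the conjugacy class of a nilpotent endomorphism of
a space $E$. Let $p_1 \geq p_2 \geq \cdots$ be the conjugate of the partition
formed by its Jordan blocks, and put $r_k = \sum_{l>k} p_l$. The resolution has
length $\sum p_k^2$, and its terms are indexed by sequences of words
$\omega_k$ of type $(p_k,r_k,p_k)$. The summand for such a sequence is
\[
 \Sc_{\alpha(\omega_1)} E \otimes \Sc_{\beta(\omega_1)} E^\vee \otimes
 \bigotimes_{k \geq 1} \Hom_{\GL(V_k)}\big( \Sc_{\nu(\omega_k)} V_k,\
 \Sc_{\alpha(\omega_{k+1})} V_k \otimes \Sc_{\beta(\omega_{k+1})} V_k^\vee
 \big),
\]
where $V_k = \Q^{r_k}$, and it lies in degree $\sum |\lambda(\omega_k)|$. For
the nilpotent $2 \times 2$ matrices this is the Koszul complex on the trace and
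the determinant. Corollary~\ref{cor:minimal} holds for all $m$, with the same
proof.

\section{A Casimir formula}\label{sec:casimir}

In this section we prove Theorem~\ref{thm:casimir}. We return to the notation
of Section~\ref{sec:koszul}, and we abbreviate
$\bar x_{ks} = \partial/\partial x_{ks}$ and
$\bar y_{tk} = \partial/\partial y_{tk}$. Let $n_x$, $n_y$, $n_\eta$ be the
operators which multiply by the degrees in $x$, $y$, $\eta$. Set
\begin{align*}
 A_{ss'} &= \sum_k x_{ks}\,\bar x_{ks'}, &
 A'_{ss'} &= \sum_t \eta_{ts}\,\iota_{ts'}, \\
 B_{tt'} &= \sum_k y_{tk}\,\bar y_{t'k}, &
 B'_{tt'} &= \sum_s \eta_{ts}\,\iota_{t's} .
\end{align*}
The Lie algebras of $\GL(E)$, $\GL(F^\vee)$, and $\GL(V)$ act by the operators
$A_{ss'} + A'_{ss'}$, $B_{tt'} + B'_{tt'}$, and
$M_{kl} = \sum_t y_{tk}\bar y_{tl} - \sum_s x_{ls}\bar x_{ks}$. We also put
\[
 P = \sum (yx)_{ts}\Delta_{ts}, \qquad
 P_E = \sum A_{ss'}A'_{s's}, \qquad P_F = \sum B_{tt'}B'_{t't} .
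\]

\begin{lemma}\label{lemma:box}
We have $\Box = P + P_E + P_F + v\,n_\eta$.
\end{lemma}

\begin{proof}
The anticommutation relations of the $\eta$'s and $\iota$'s give
\[
 \Box = P + \sum [\Delta_{t's'}, (yx)_{ts}]\, \eta_{t's'}\,\iota_{ts} .
\]
The commutator equals
$v\,\delta_{tt'}\delta_{ss'} + \delta_{tt'}A_{ss'} + \delta_{ss'}B_{tt'}$,
where $\delta$ denotes the Kronecker symbol.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:casimir}]
Let $c_E$, $c_F$, $c_V$ be the quadratic Casimir operators of the three
actions, so that for example $c_V = \sum M_{kl}M_{lk}$. Define
\begin{gather*}
 U_x = \sum x_{ks}x_{ls'}\,\bar x_{ks'}\bar x_{ls}, \qquad
 U_y = \sum y_{tk}y_{t'l}\,\bar y_{t'k}\bar y_{tl}, \\
 U_\eta = \sum \eta_{ts}\eta_{t's'}\,\iota_{t's}\iota_{ts'} .
\end{gather*}
Moving all derivatives to the right, we find
\begin{align*}
 c_E &= e\,(n_x + n_\eta) + U_x + U_\eta + 2P_E, \\
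 c_F &= f\,(n_y + n_\eta) + U_y - U_\eta + 2P_F, \\
 c_V &= v\,(n_x + n_y) + U_x + U_y - 2P .
\end{align*}
The two signs of $U_\eta$ differ because the $\iota$'s anticommute. By
Lemma~\ref{lemma:box} it follows that
\[
 2\,\Box = c_E - p\,(n_x + n_\eta) + c_F - q\,(n_y + n_\eta) - c_V .
\]
On $\Sc_\alpha E \otimes \Sc_\beta F^\vee \otimes \Sc_\nu V^\vee$ we have
$n_x + n_\eta = |\alpha|$ and
\[
 c_E = \sum_k \alpha_k(\alpha_k + e + 1 - 2k) = \kappa(\alpha) + p\,|\alpha| .
\]
Similarly $n_y + n_\eta = |\beta|$ and $c_F = \kappa(\beta) + q\,|\beta|$.
Finally $c_V = \kappa(\nu)$, since dual representations have the same Casimir
eigenvalue.
\end{proof}

\section{Direct image formulas}\label{sec:images}

Let $0 \to A \to F \to Q \to 0$ be the tautological sequence on the
Grassmannian $\Gr = \Gr(v,F)$ of $v$-dimensional subspaces of $F$. Bott's
theorem \cite[\S 4.1]{Wbook} computes the cohomology of
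$\Sc_\gamma A^\vee \otimes \Sc_\theta Q^\vee$ over $\Q$ as follows. Add
$\rho = (f,\dots,2,1)$ to the concatenation $(\gamma,\theta)$. If the result
has a repeated entry, all cohomology vanishes. Otherwise let $\beta + \rho$ be
its decreasing rearrangement. The only non-zero group is then
$\Sc_\beta F^\vee$, and its degree is the number of pairs of entries which were
out of order.

\begin{proof}[Proof of Theorem~\ref{thm:words}]
We must compute the homology of
$C_\nu = (C(E,V,F) \otimes \Sc_\nu V)^{\GL(V)}$. Consider the complex of
sheaves
\[
 \mathcal C = \Sym(E \otimes A^\vee) \otimes \Sc_\nu A \otimes
 \Wedge(E \otimes F^\vee)
\]
on $\Gr$, with the Koszul differential of $E \otimes F^\vee \to E \otimes
A^\vee$. The injective maps $y : V \to F$ form the frame bundle of $A$.
Restriction to this open set gives an injective map of complexes
$C_\nu \to \Gamma(\Gr, \mathcal C)$.

Every summand $\Sc_\gamma V^\vee$ of $\Sym(E \otimes V^\vee) \otimes \Sc_\nu V$
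satisfies $\gamma_v \geq -\nu_1 \geq -q$. For such $\gamma$, Bott's theorem
shows that $\Sc_\gamma A^\vee$ has no higher cohomology. Its space of sections
is $\Sc_\gamma F^\vee$ if $\gamma$ is a partition, and zero otherwise. By the
Cauchy formula, the same is true of
$(\Sym(V \otimes F^\vee) \otimes \Sc_\gamma V^\vee)^{\GL(V)}$. Hence
$C_\nu = \Gamma(\Gr,\mathcal C)$, and this complex computes the
hypercohomology of $\mathcal C$.

The subcomplex $\Sc_\nu A \otimes \Wedge(E \otimes Q^\vee)$ has zero
differential. Its inclusion in $\mathcal C$ is a quasi-isomorphism, as one sees
by splitting the tautological sequence locally. Therefore
\[
 H_k(C_\nu) = \bigoplus_\alpha \Sc_\alpha E \otimes
 H^{|\alpha|-k}(\Gr, \Sc_\nu A \otimes \Sc_{\alpha'} Q^\vee),
\]
where $\alpha$ has at most $e$ rows and $q$ columns.

We apply Bott's theorem with $\gamma = (-\nu_v,\dots,-\nu_1)$ and
$\theta = \alpha'$. After adding $\rho$, the entries are the numbers
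$q + m - \nu_m$ for $1 \leq m \leq v$, followed by the numbers
$\alpha'_t + q + 1 - t$ for $1 \leq t \leq q$. Since $\nu$ is admissible, the
first set is contained in $\{1,\dots,p+v+q\}$. As $\alpha$ varies, the second
set runs through all $q$-element subsets of this interval. The cohomology is
non-zero exactly when the two sets are disjoint. In that case, form a word
$\omega$ with $1$'s in the positions of the first set, $2$'s in those of the
second, and $0$'s elsewhere. Then $\nu = \nu(\omega)$ and
$\alpha = \alpha(\omega)$, and the cohomology is
$\Sc_{\beta(\omega)} F^\vee$. Its degree is the number of pairs in which a $1$
precedes a $2$. Since $|\alpha|$ counts the pairs in which a $0$ or a $1$
precedes a $2$, we get $k = |\lambda(\omega)|$.
\end{proof}

For the rest of the paper we work over $\Z$. The next lemma is a case of a
computation of Buchweitz, Leuschke and Van den Bergh \cite{BLV}. We include the
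short proof.

\begin{lemma}\label{lemma:projective}
Let $F$ be free of rank $v+1$, so that $\Gr(v,F)$ is a projective space and $Q$
is a line bundle. Let $0 \leq a,b \leq v$ and $0 \leq a' \leq v+1$, and put
$b' = a'+b-a$. The cohomology of
$\Wedge^a A \otimes \Wedge^b A^\vee \otimes Q^{-a'}$ is
\begin{enumerate}
\item[(i)] $\Wedge^{b'} F^\vee$ in degree $a'$, if $a' \leq \min(a,v-b)$ and
$b' \geq 0$;
\item[(ii)] $\Wedge^{b'} F^\vee$ in degree $a'-1$, if $a' > \max(a,v-b)$ and
$b' \leq v+1$.
\end{enumerate}
All other cohomology groups are zero.
\end{lemma}

\begin{proof}
We have $\Wedge^b A^\vee \otimes Q^m \cong \Omega^{v-b}(v-b+1+m) \otimes
\det F^\vee$, where $\Omega$ is the cotangent bundle. The cohomology of twisted
differential forms on projective space is known over $\Z$
\cite[Th.~1.1]{Deligne}. It shows that for $-v-1 \leq m \leq -1$ this bundle
has no cohomology, except that $H^{v-b} = \det F^\vee$ when $m = b-v-1$.

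If $a' \leq a$, we tensor the exact Koszul complex
\[
 0 \to \Wedge^{v+1}F \otimes Q^{a-v-1} \to \dots \to
 \Wedge^{a+1}F \otimes Q^{-1} \to \Wedge^a A \to 0
\]
with $\Wedge^b A^\vee \otimes Q^{-a'}$. All the exponents of $Q$ then lie
between $-v-1$ and $-1$. Only the term $\Wedge^{a+l}F \otimes Q^{-l}$ with
$l = v+1-b-a'$ can contribute. This term is present if and only if
$a' \leq v-b$ and $b' \geq 0$. It gives
$\Wedge^{a+l}F \otimes \det F^\vee = \Wedge^{b'}F^\vee$ in degree
$v-b-(l-1) = a'$.

If $a' > a$, we use instead
\[
 0 \to \Wedge^a A \to \Wedge^a F \to \Wedge^{a-1}F \otimes Q \to \dots \to
 Q^a \to 0 .
\]
Now only $\Wedge^{a-l}F \otimes Q^l$ with $l = a'+b-v-1$ can contribute. It is
present if and only if $a' > v-b$ and $b' \leq v+1$, and it gives
$\Wedge^{b'}F^\vee$ in degree $v-b+l = a'-1$.
\end{proof}

Call an equivariant $S_\Z$-module {\em standard} if it is a finite direct sum
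of modules $S_\Z \otimes M$, where $M$ is a tensor product of exterior powers
of the $E_i$ and $E_i^\vee$. The following is a familiar property of tilting
modules; compare \cite{Hbook}.

\begin{lemma}\label{lemma:cones}
Suppose that an object of the derived category of equivariant $S_\Z$-modules is
a finite iterated extension of standard modules $P_l$, placed in homological
degrees $k_l$. Then it is isomorphic to a complex whose term of degree $k$ is
$\bigoplus_{k_l = k} P_l$.
\end{lemma}

\begin{proof}
The equivariant Ext groups from $S_\Z \otimes M$ to $S_\Z \otimes M'$ are the
groups $H^k(\prod\GL(E_i),\, S_\Z \otimes M^\vee \otimes M')$. The graded
pieces of each $\Sym(E_{j-1} \otimes E_j^\vee)$ have good filtrations by the
Cauchy formula of \cite{ABW}, and so do the exterior powers and their duals.
Tensor products of modules with good filtrations have good filtrations, and
such modules have no higher cohomology \cite[II.4.13, II.4.21, II.B.9]{Jantzen}.
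So the Ext groups vanish for $k>0$. It follows that every morphism in the
derived category between bounded complexes of standard modules is represented
by a chain map. The lemma follows by taking mapping cones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
We use induction on $n$, following the geometric construction of \cite{BF}. For
$n=0$ there is nothing to prove. Let $\bar r$ be the rank conditions for a
sequence of $n$ spaces given by $\bar r_{ij} = r_{i,j+1}$. They are thin, so
the integral resolution for $\bar r$ exists.

Let $Y = \prod_{i=1}^n \Gr(r_{i-1,i}, E_i)$, with tautological bundles $A_i$
and $Q_i$. Each factor is a projective space or a point. Let
$Z \subset \Spec S_\Z \times Y$ be the zero scheme of the maps
$E_{i-1} \to Q_i$. It is a vector bundle over $Y$, and $\O_Z$ is resolved by
the Koszul complex of these maps. On $Z$ we have a sequence
$A_1 \to \dots \to A_n$. Let $\bar\cL$ be the complex on $Z$ associated to this
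sequence by the resolution for $\bar r$, and let $\mathcal M$ be its derived
direct image on $\Spec S_\Z$. At a point of $Z$ where $A_\bullet$ satisfies
$\bar r$, the maps $\varphi_j$ satisfy $r$. Hence the homology of $\mathcal M$
is supported on $V(I_r)$.

Each term of $\bar\cL$ is a sum of bundles
$\bigotimes_i \Wedge^{a_i} A_i \otimes \Wedge^{b_i} A_i^\vee$. By
(\ref{eqn:width}) and (\ref{eqn:occur}), $a_i = 0$ if $q_{i-1,i} = 0$, and
$b_i = 0$ if $p_{i-1,i} = 0$. We filter $\bar\cL$ by its terms and resolve each
of them by the Koszul complex. This presents $\mathcal M$ as an iterated
extension of shifts of the objects
\[
 S_\Z \otimes \bigotimes_i \Wedge^{a'_i} E_{i-1} \otimes
 R\Gamma\big(\Gr(r_{i-1,i},E_i),\ \Wedge^{a_i} A_i \otimes
 \Wedge^{b_i} A_i^\vee \otimes Q_i^{-a'_i}\big) .
\]
The $i$th factor has Koszul degree $a'_i$, where $0 \leq a'_i \leq \rank
E_{i-1}$, and $a'_i = 0$ if $Q_i = 0$. When $Q_i = 0$, this factor is
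$\Wedge^{b_i}E_i^\vee$. Otherwise Lemma~\ref{lemma:projective} shows that it is
either zero or $\Wedge^{a'_i}E_{i-1} \otimes \Wedge^{b'_i}E_i^\vee$, in
homological degree $0$ in case (i) and $1$ in case (ii). Case (ii) cannot occur
if $p_{i-1,i} = 0$, since then $b_i = 0$ and $a'_i \leq r_{i-1,i}$. These are
exactly the transitions of Lemma~\ref{lemma:thin} at the position $(i-1,i)$. By
Lemma~\ref{lemma:cones}, $\mathcal M$ is therefore represented by an
equivariant complex with the terms (\ref{eqn:W}).

This complex lies in degrees $0,\dots,d(r)$. Every prime of $S_\Z$ containing
$I_r$ has height at least $d(r)$, and it has height at least $d(r)+1$ if it
also contains a prime number. By Lemma~\ref{lemma:acyclic}, the complex is a
resolution of $S_\Z/J$ for some ideal $J$. By the Auslander--Buchsbaum formula,
the associated primes of $S_\Z/J$ have height at most $d(r)$. They contain
$I_r$, so $S_\Z/J$ has no $\Z$-torsion.

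By Lemma~\ref{lemma:low}, the first differential is given on each summand by a
rational multiple of the minors of $\varphi_j \cdots \varphi_{i+1}$. This
multiple is an integer, because these minors are non-zero modulo every prime.
Thus $J \subset I_r$. After tensoring with $\Q$, the rings $S_\Z/J$ and
$S_\Z/I_r$ have equivariant resolutions with the same terms, by
Theorem~\ref{thm:main}. The grading of $S$ is induced by a central
one-parameter subgroup of $\prod\GL(E_i)$, so the two rings have the same
Hilbert series. Hence $I_r/J$ is a torsion submodule of $S_\Z/J$, and we
conclude that $J = I_r$.
\end{proof}

\end{document}
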